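\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}

\title{A short proof of the boundary scaling laws for stationary densities\\
of one-dimensional random diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parskip 1.5mm
\maketitle

\begin{abstract}
Lamb, Olic\'on-M\'endez and Rasmussen determined how fast the stationary density of a
monotone random map with bounded noise decays at an endpoint of its support, both when
this point is a hyperbolic fixed point of the extremal map and when it is nonhyperbolic.
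We prove both laws by one elementary argument. Near the endpoint the density is comparable
to a monotone function. This turns the stationarity equation into two one-step
inequalities, which telescope along explicit sequences. The random map only needs to
be $C^1$.
\end{abstract}

\section{Introduction}

A Markov process driven by bounded noise can have a stationary distribution whose support
ends at a finite point $x_+$. To come close to $x_+$, the process needs a long run of almost
extremal noise values, so the stationary density $\phi$ is very small there. For random
diffeomorphisms, Zmarrou and Homburg \cite{ZH} showed that $\phi$ is flat at the boundary.
For affine maps, the mass near $x_+$ is a small deviation probability for a geometrically
weighted sum of independent random variables, a problem treated in \cite{Aurzada,BR}. With
uniform noise it also leads to an equation of the form $F'(u)=cF(u/\lambda)$, which goes
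back to work on Mahler's partition problem \cite{deBruijn}; see also \cite{KM}.

The nonlinear order-preserving case is due to Lamb, Olic\'on-M\'endez and Rasmussen
\cite{LOR}. Here $x_+$ is a fixed point of the \emph{extremal map} $h_+$, obtained by giving
the noise its largest value. They found one scaling law for $\ln\phi$ when this fixed point
is hyperbolic, and another when it is not, as happens at a topological bifurcation of the
support \cite{LRR}. Their proof applies the transfer operator $n$ times and estimates the
resulting nested integrals. The relevant $n$ is a hitting time, which is analysed by smooth
linearisation in the first case and by embedding $h_+$ in a flow in the second. The second
case also requires an estimate for a double product of derivatives and a bootstrap through
Jensen's inequality. Tey, Olic\'on-M\'endez, Lamb and Aihara \cite{TOLA} refined the same
iteration to obtain a second-order term at hyperbolic boundaries, for additive noise whose
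density is positive at its endpoints.

In this paper we prove both laws of \cite{LOR} without these steps. We only estimate single
integrals, and we replace the orbits of $h_+$ by the sequences $q^n$ and $cn^{-1/(r-1)}$.
The proof is self-contained. Its mechanism is already visible in the following example.

\subsection{Example: uniform additive noise}

Let $x_{n+1}=T(x_n)+\sigma\omega_n$, with $T$ increasing and $\omega_n$ uniform on $[-1,1]$.
The example $T(x)=b\tanh(x/2)$ of \cite{LOR} is of this form. Write $\rho(u)=\phi(x_+-u)$,
and let $g(u)>u$ be the distance from $x_+$ to the preimage of $x_+-u$ under $h_+=T+\sigma$.
For small $u$, stationarity reads
\[
  \rho(u)=\frac1{2\sigma}\int_0^{g(u)}\rho(s)\,ds ,
\]
so $\rho$ is nondecreasing. The interval $[0,u]$ therefore contributes at most
$u\rho(u)/2\sigma$, which for $u\le\sigma$ can be absorbed into the left-hand side. For a
lower bound, we may instead keep only the interval $[v,g(u)]$, for any $v\in(0,g(u))$. This
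gives
\[
  \frac{g(u)-v}{2\sigma}\,\rho(v)\;\le\;\rho(u)\;\le\;\frac{g(u)-u}{\sigma}\,\rho(g(u)).
\]
Roughly speaking, each step of $h_+$ towards $x_+$ multiplies the density by the length of
that step, and the scaling laws come from multiplying these lengths together. For general
noise we run the same argument on a monotone function comparable to $\rho$.

\subsection{Set-up and main results}

Let $X\subset\mathbb R$ be an interval, let $\Delta=[-1,1]$, and let $h:X\times\Delta\to X$
be of class $C^1$. We study the Markov process
\begin{equation}\label{eq:rde}
  x_{n+1}=h(x_n,\omega_n),
\end{equation}
where the $\omega_n\in\Delta$ are independent and have a common law $\nu$. The extremal maps
are $h_\pm:=h(\cdot,\pm1)$. Our hypotheses are as follows.
\begin{itemize}
\item[(H1)] \textbf{Monotonicity.} Both $\partial_xh$ and $\partial_\omega h$ are positive on
  $X\times\Delta$.
\item[(H2)] \textbf{Noise near its maximum.} The law $\nu$ has a continuous density $p$, and
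  for some real $k\ge0$ the ratio $p(\omega)/(1-\omega)^k$ stays between two positive
  constants as $\omega\uparrow1$.
\end{itemize}
Throughout, $\mu$ is a stationary distribution of \eqref{eq:rde} with support $M$, and
$x_+:=\sup M$ is finite and fixed by $h_+$. As in \cite{LOR}, $\phi$ is the version of the
density of $\mu$ that satisfies the stationarity equation \eqref{eq:stationary} at every
point. It is continuous near $x_+$ (Remark~\ref{rmk:continuous}).

\begin{thm}[\textbf{Hyperbolic boundary}]\label{thm:hyp}
Assume (H1) and (H2), and suppose that for some $\lambda\in(0,1)$,
\begin{equation}\label{eq:hyp}
  h_+(x)=x_++\lambda(x-x_+)+o(x_+-x)\qquad\text{as }x\uparrow x_+ .
\end{equation}
Then
\[
  \lim_{x\uparrow x_+}\frac{\ln\phi(x)}{\ln^2(x_+-x)}=\frac{k+1}{2\ln\lambda}.
\]
\end{thm}

\begin{thm}[\textbf{Nonhyperbolic boundary}]\label{thm:nonhyp}
Assume (H1) and (H2), and suppose that for some real $r>1$ and $\alpha>0$,
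\begin{equation}\label{eq:nonhyp}
  h_+(x)=x+\alpha(x_+-x)^r+o\big((x_+-x)^r\big)\qquad\text{as }x\uparrow x_+ .
\end{equation}
Then
\[
  \lim_{x\uparrow x_+}\frac{(x_+-x)^{r-1}\ln\phi(x)}{\ln(x_+-x)}=\frac{r(k+1)}{\alpha(r-1)}.
\]
\end{thm}

These statements contain Theorems 1 and 2 of \cite{LOR}. There it is assumed in addition
that $k$ and $r$ are integers, that $p$ is $C^k$ and positive on $(-1,1)$, that the ratio in
(H2) converges, and that $h_+$ is $C^2$ or $C^{r+1}$, respectively.

\subsection{Related ideas and outlook}

The kernel estimate in Lemma~\ref{lem:compare} is also the first step of
\cite[Section~3]{LOR}; we include its proof. In the special case treated in \cite{TOLA},
the density itself is shown to be monotone near the boundary, and this is used alongside the
$n$-fold iteration. What we add is that monotonicity up to a constant factor holds in
general, and that it makes the iteration of integrals unnecessary.

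The devices we use are familiar from other problems. Combining monotonicity with an integral
equation is the classical way to bound Dickman's function \cite[Chapter~III.5]{Tenenbaum}.
Our lower bound is an analytic form of forcing the noise to be almost extremal for many
consecutive steps, as is done for perpetuities in \cite{GG,HW}. We only address the leading
order of $\ln\phi$, and do not recover the second-order term of \cite{TOLA}. It would be
interesting to know whether a finer choice of sequences yields such a term at nonhyperbolic
boundaries.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} compares $\phi$ with a monotone function. Section~\ref{sec:lemma}
proves the one-step inequalities and telescopes them. In Section~\ref{sec:tails} we obtain
each theorem by choosing a sequence.

\section{Preliminaries}\label{sec:prelim}

From now on we assume (H1), (H2), and either \eqref{eq:hyp} or \eqref{eq:nonhyp}.

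\subsection{Notation}

We write $a\asymp b$ if $a/b$ lies between two positive constants, and $a\sim b$ if
$a/b\to1$. We measure positions by their distance $u$ from $x_+$, and set
\[
  \kappa:=k+1,\qquad \rho(u):=\phi(x_+-u).
\]
By (H1) we have $h_-(x_+)<h_+(x_+)=x_+$, so $J:=[h_-(x_+),x_+]$ is a nondegenerate compact
interval in $X$. The map $h_+$ sends $J$ increasingly onto a left neighbourhood of $x_+$.
For small $u\ge0$ we may thus define
\[
  g(u):=x_+-h_+^{-1}(x_+-u).
\]
This function is continuous and increasing, with $g(0)=0$. Taking $x=x_+-g(u)$ in
\eqref{eq:hyp} or \eqref{eq:nonhyp} gives $u\sim\lambda g(u)$ or $g(u)-u\sim\alpha g(u)^r$,
respectively. Hence, as $u\downarrow0$,
\begin{equation}\label{eq:g}
  g(u)-u\sim
  \begin{cases}
    (\lambda^{-1}-1)\,u & \text{in the hyperbolic case},\\
    \alpha u^r & \text{in the nonhyperbolic case}.
  \end{cases}
\end{equation}
In particular, $g(u)>u$ for small $u>0$.

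\subsection{The stationary density near the boundary}

By (H1) and a change of variables, the random variable $h(y,\omega_0)$ has the density
\[
  K(y,x)=\frac{p(\omega)}{\partial_\omega h(y,\omega)}\quad\text{at }x=h(y,\omega),\ \omega\in\Delta,
\]
with $K(y,x)=0$ for $x\notin[h_-(y),h_+(y)]$. By stationarity and Tonelli's theorem,
$\phi(x):=\int K(y,x)\,d\mu(y)$ is a density of $\mu$. For every $x$ it satisfies
\begin{equation}\label{eq:stationary}
  \phi(x)=\int_{X\cap(-\infty,x_+]}K(y,x)\,\phi(y)\,dy .
\end{equation}
For small $u>0$, define
\begin{equation}\label{eq:psi}
  \psi(u):=\int_0^{g(u)}\big(g(u)-s\big)^k\rho(s)\,ds .
\end{equation}

\begin{lemma}\label{lem:compare}
There are $\delta_0>0$ and $A\ge1$ such that on $(0,\delta_0]$ the function $\psi$ is finite,
positive and nondecreasing, and $A^{-1}\psi\le\rho\le A\psi$.
\end{lemma}

\begin{proof}
The function $\psi$ is finite because $\rho$ is integrable, and positive because $x_+$ is
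the largest point of the support of $\mu$. It is nondecreasing because $g$ is increasing and
$k\ge0$.

Let $x=x_+-u$ with $u>0$ small, and let $y=x_+-s\in X$ with $s\ge0$. Then
$h_-(y)\le h_-(x_+)<x$, so $x\in[h_-(y),h_+(y)]$ if and only if $s\le g(u)$. For $s<g(u)$,
let $\omega$ solve $h(y,\omega)=x$. Then
\[
  h(y,1)-h(y,\omega)=h_+(x_+-s)-h_+(x_+-g(u)).
\]
On the compact set $J\times\Delta$, both partial derivatives of $h$ lie between positive
constants. Applying the mean value theorem to each side gives $1-\omega\asymp g(u)-s$. In
particular $\omega$ is uniformly close to $1$, so (H2) yields $K(y,x)\asymp(g(u)-s)^k$, with
constants independent of $u$ and $s$. Substituting this into \eqref{eq:stationary} gives
$\rho(u)\asymp\psi(u)$.
\end{proof}

\begin{rmk}\label{rmk:continuous}
For $x<x_+$ close to $x_+$, the kernel $K(y,x)$ is bounded uniformly in $y\le x_+$, and it is
continuous in $x$ unless $y=h_+^{-1}(x)$. By dominated convergence, $\phi$ is the continuous
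version of the density there.
\end{rmk}

\section{A one-step lemma}\label{sec:lemma}

The next lemma compares the values of $\psi$ at two points. It gives an upper bound if they
are at least one step of $g$ apart, and a lower bound otherwise.

\begin{lemma}\label{lem:step}
There is $\delta>0$ such that the following hold for all $u,v\in(0,\delta]$.
\begin{itemize}
\item[(a)] If $g(u)\le v$, then $\psi(u)\le 2A\,(v-u)^\kappa\,\psi(v)$.
\item[(b)] If $g(u)>v$, then $\psi(u)\ge (\kappa A)^{-1}\,(g(u)-v)^\kappa\,\psi(v)$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\delta$ so small that $u<g(u)\le\delta_0$ and $Ag(u)^\kappa\le\frac12$ for all
$u\in(0,\delta]$.

(a) By Lemma~\ref{lem:compare}, $\rho\le A\psi(u)$ on $(0,u]$ and $\rho\le A\psi(v)$ on
$[u,g(u)]$. Splitting the integral \eqref{eq:psi} at $u$, we get
\[
  \psi(u)\le A\,g(u)^\kappa\,\psi(u)+A\,(g(u)-u)^\kappa\,\psi(v)
  \le\tfrac12\psi(u)+A\,(v-u)^\kappa\,\psi(v).
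\]
Now subtract $\frac12\psi(u)$.

(b) By Lemma~\ref{lem:compare}, $\rho\ge A^{-1}\psi(v)$ on $[v,g(u)]$. Restrict the integral
\eqref{eq:psi} to this interval.
\end{proof}

We apply the lemma to consecutive terms of a sequence tending to $0$. The number $\theta$
below records whether the sequence moves faster ($\theta<1$) or more slowly ($\theta>1$)
than the orbits of $h_+$.

\begin{prop}\label{prop:sequence}
Let $S$ be positive and decreasing on $(0,1)$. Let $(u_n)_{n\ge1}$ decrease strictly to $0$,
with $S(u_{n+1})\sim S(u_n)$, and put $d_n:=u_{n-1}-u_n$. Suppose that the finite limits
\[
  \theta:=\lim_{n\to\infty}\frac{g(u_n)-u_n}{d_n},\qquad
  \ell:=\lim_{n\to\infty}\frac1{S(u_n)}\sum_{j=2}^n\ln d_j
\]
exist. Then
\[
  \limsup_{u\downarrow0}\frac{\ln\rho(u)}{S(u)}\le\kappa\ell\quad\text{if }\theta<1,
  \qquad\qquad
  \liminf_{u\downarrow0}\frac{\ln\rho(u)}{S(u)}\ge\kappa\ell\quad\text{if }\theta>1 .
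\]
\end{prop}

\begin{proof}
Since $d_j\to0$, we have $\frac1n\sum_{j=2}^n\ln d_j\to-\infty$. As $\ell$ is finite, it
follows that $n=o(S(u_n))$. Note also that
\begin{equation}\label{eq:gap}
  g(u_n)-u_{n-1}=(\theta-1+o(1))\,d_n .
\end{equation}

Let $\theta<1$. By \eqref{eq:gap} and Lemma~\ref{lem:step}(a), we have
$\psi(u_n)\le2A\,d_n^\kappa\,\psi(u_{n-1})$ for all large $n$. Taking logarithms and summing,
\[
  \ln\psi(u_n)\le\kappa\sum_{j=2}^n\ln d_j+O(n)=(\kappa\ell+o(1))\,S(u_n).
\]
For $u\in[u_{n+1},u_n]$ we have $\rho(u)\le A\psi(u_n)$ and, uniformly, $S(u)\sim S(u_n)$.
This proves the first claim.

Let $\theta>1$. By \eqref{eq:gap} and Lemma~\ref{lem:step}(b), there is $c>0$ such that
$\psi(u_n)\ge c\,d_n^\kappa\,\psi(u_{n-1})$ for all large $n$. Summing logarithms now gives
$\ln\psi(u_n)\ge(\kappa\ell+o(1))S(u_n)$. For $u\in[u_n,u_{n-1}]$ we have
$\rho(u)\ge A^{-1}\psi(u_n)$ and, uniformly, $S(u)\sim S(u_n)$. This proves the second claim.
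\end{proof}

\section{Tails of stationary distributions}\label{sec:tails}

It remains to choose $S$ and $(u_n)$, and to compute $\theta$ and $\ell$.

\subsection{Hyperbolic boundaries}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
Take $S(u)=\ln^2u$ and $u_n=q^n$, where $q\in(0,1)$. Then $d_n=(q^{-1}-1)q^n$, and
\[
  \sum_{j=2}^n\ln d_j=\frac{n^2}2\ln q+O(n),\qquad S(u_n)=n^2\ln^2q .
\]
In view of \eqref{eq:g}, Proposition~\ref{prop:sequence} applies with
\[
  \theta=\frac{\lambda^{-1}-1}{q^{-1}-1},\qquad \ell=\frac1{2\ln q}.
\]
So $\kappa/(2\ln q)$ bounds the upper limit of $\ln\rho(u)/S(u)$ from above when $q<\lambda$,
and bounds its lower limit from below when $q>\lambda$. Let $q\to\lambda$ from each side.
\end{proof}

\subsection{Nonhyperbolic boundaries}

\begin{proof}[Proof of Theorem~\ref{thm:nonhyp}]
Take $S(u)=u^{1-r}\ln(1/u)$ and $u_n=\big(a(r-1)n\big)^{-1/(r-1)}$, where $a>0$. As a function
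of a real variable $n$, the latter has derivative $-au_n^r$, so $d_n\sim au_n^r$ by the mean
value theorem. Hence $\ln d_j=-\frac r{r-1}\ln j+O(1)$, and
\[
  \sum_{j=2}^n\ln d_j=-\frac r{r-1}\,n\ln n+O(n),\qquad S(u_n)=a\,n\ln n+O(n).
\]
In view of \eqref{eq:g}, Proposition~\ref{prop:sequence} applies with
\[
  \theta=\frac\alpha a,\qquad \ell=-\frac r{a(r-1)}.
\]
Letting $a\downarrow\alpha$ for the upper limit and $a\uparrow\alpha$ for the lower limit, we
obtain
\[
  \lim_{u\downarrow0}\frac{u^{r-1}\ln\rho(u)}{\ln u}
  =-\lim_{u\downarrow0}\frac{\ln\rho(u)}{S(u)}=\frac{r\kappa}{\alpha(r-1)} .\qedhere
\]
\end{proof}

The corresponding laws of \cite{LOR} for the tail $\mathcal T(x):=\mu([x,x_+])$ follow as well.

\begin{coro}
Theorems~\ref{thm:hyp} and~\ref{thm:nonhyp} remain true with $\mathcal T$ in place of $\phi$.
\end{coro}

\begin{proof}
For small $u$ we have $g(u)\le1$, so \eqref{eq:psi} and Lemma~\ref{lem:compare} give
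\[
  A^{-1}\rho(u)\le\psi(u)\le\mathcal T\big(x_+-g(u)\big)\le A\,\psi(g(u))\le A^2\rho(g(u)).
\]
In each of the two cases, \eqref{eq:g} shows that the function $S$ chosen above satisfies
$S(g(u))\sim S(u)\to\infty$. Take logarithms, divide by $S(g(u))$ and let $u\downarrow0$. The
two outer terms converge to $\lim_{u\downarrow0}\ln\rho(u)/S(u)$, and $g(u)$ runs through all
small positive values.
\end{proof}

\end{document}
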